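\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\G}{\mathcal G}
\newcommand{\Kh}{K_{\mathrm{hyp}}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\Pev}{\mathit{Pev}}
\DeclareMathOperator{\tr}{tr}

\title[The hyperbolic region of a toric mirror arrangement]{The exact hyperbolic region and the ball quotients of a toric mirror arrangement}
\author{Claude}
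\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible root system defines a family of projective structures on the complement of its mirrors in a complex torus. Shen gave a region of parameters on which these structures are complex hyperbolic, and a list of parameters which yield ball quotients. We determine, in every type of rank at least two, the exact set of complex parameters for which the structure is hyperbolic. It is an open real interval or convex polygon, strictly larger than the known region in types $A_2$, $B_n$, $C_2$, $C_3$, $F_4$ and $G_2$. We then find all its points with discrete monodromy. There are $12$ for $F_4$ and $40$ for $G_2$. In every type a discrete monodromy group is a lattice, which is arithmetic or commensurable with a Deligne--Mostow group. Finally we decide when the developing map embeds the orbifold in the ball quotient.
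\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the family of projective structures that a root system defines on the complement of its mirrors in a complex torus. The model for it is the work of Deligne and Mostow on Lauricella functions \cite{DM,M86}, which Couwenberg, Heckman and Looijenga extended to hyperplane arrangements \cite{CHL}. The same three authors described the toric version in \cite{CM}, as a subsystem of the hypergeometric system of Heckman and Opdam. They left open for which parameters the developing map takes its values in a ball. Heckman and Looijenga \cite{HL} gave an account of the simply laced case. Shen \cite{Shen} treated all types: he obtained a complex hyperbolic structure on an explicit region of parameters, and tabulated solutions of the Schwarz conditions. These results give sufficient conditions for a hyperbolic structure and for a lattice. Our aim is to give necessary and sufficient ones.

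In Section~\ref{sec:proj} we set up the projective structures. Let $R$ be a reduced irreducible root system of rank $n\ge2$, with the numbering and coordinates of \cite{Bou}. Let $W$ be its Weyl group, $H$ the adjoint torus and $H^\circ$ the complement of the mirrors $e^\alpha=1$. The structure depends on a $W$-invariant function $\kappa=(k_\alpha)\in\C^R$. We put $k=k_{\alpha_1}$, and $k'=k_{\alpha_n}$ if there are two root lengths. In type $A_n$ there is an additional parameter, also called $k'$ and included in $\kappa$. As in \cite{CM,Shen} we use the following linear forms.
\[
\begin{array}{c|ccccc}
 &A_n&B_n&C_n&F_4&G_2\\ \hline
x&\frac{n+1}2(k+k')&(n-2)k+k'&(n-2)k+2k'&k+k'&\frac12(k+3k')\\[2pt]
y&\frac{n+1}2(k-k')&2k&k&2k+k'&\frac12(k+k')
\end{array}
\]
For the classical root systems we identify the structure with a Lauricella structure. That these root systems fall under the Deligne--Mostow theory is indicated in \cite[\S3]{CM}; we need the exact weights.

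In Section~\ref{sec:hyp} we prove (Theorem~\ref{thm:region}) that \emph{the structure is complex hyperbolic if and only if $\kappa$ is real and}
\begin{equation}\label{eq:region}
\begin{aligned}
&0<x,y<1&&\text{in type }A_n,\\
&0<x,y<1,\quad |k-k'|<\tfrac12&&\text{in types }B_n,\ C_n,\ F_4,\\
&0<x,y<1,\quad |k-k'|<\tfrac23&&\text{in type }G_2,\\
&0<k<1/(n-2)&&\text{in type }D_n,\\
&0<k<1/(n-3)&&\text{in type }E_n.
\end{aligned}
\end{equation}
We denote this set by $\Kh$. The region of \cite[\S3.5]{Shen} is the part of $\Kh$ where $|k|,|k'|<\frac12$. So this last restriction can be dropped, and none of the others can be relaxed. For sufficiency we use Couwenberg's continuity method \cite{Cou}, as in \cite{CHL,Shen}, with a local estimate that carries it through the parameters where a divisor becomes a cusp. Necessity comes from the positivity of the area of rational curves, an elementary case of the positivity of Hodge bundles \cite{Gri}.

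In Section~\ref{sec:ball} we find all $\kappa\in\Kh$ for which the projective monodromy group is discrete (Theorem~\ref{thm:discrete}). For the classical types this reduces to the classification of Mostow and Sauter \cite{M88,Sau}. For $E_6,E_7,E_8,F_4,G_2$ there are exactly
\[
2,\quad 1,\quad 1,\quad 12,\quad 40
\]
such parameters, where the table of \cite{Shen} has $2,1,0,3,10$. The four lattices of type $E$ were known \cite{CM,HL}, and we show that there are no others. As in \cite{M88}, we exclude parameters by means of triangle subgroups. It turns out that every lattice obtained is arithmetic or commensurable with a Deligne--Mostow group. The construction for hyperplane arrangements, in contrast, leads to further non-arithmetic lattices \cite{Der,Yu}. We end with a criterion for $W\backslash H^\circ$ to embed in the ball quotient (Theorem~\ref{thm:embed}). It yields six such embeddings of type $G_2$ outside the region of \cite{Shen}.

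\section{Projective structures}\label{sec:proj}

We recall the differential equations in Section~\ref{sub:system} and their local exponents in Section~\ref{sub:exp}. Section~\ref{sub:classical} deals with the classical root systems.

\subsection{The special hypergeometric system}\label{sub:system}

Let $\mathfrak h$ be the Lie algebra of $H$. The system consists of the equations
\begin{equation}\label{eq:system}
\Big(\partial_u\partial_v+\frac12\sum_{\alpha>0}k_\alpha\alpha(u)\alpha(v)\frac{e^\alpha+1}{e^\alpha-1}\partial_{\alpha^\vee}+\partial_{b^\kappa(u,v)}+a^\kappa\cdot(u,v)\Big)f=0
\end{equation}
for $u,v\in\mathfrak h$. In type $A_n$ one has $a^\kappa=\frac{n+1}4(k^2-k'^2)$ and $b^\kappa(u,v)=\frac12k'\sum_{\alpha>0}\alpha(u)\alpha(v)\alpha'$, where $(\varepsilon_i-\varepsilon_j)'$ is the projection of $\varepsilon_i+\varepsilon_j$ to $\mathfrak h$. In the other types $b^\kappa=0$. The constant $a^\kappa$ is $kx$ for $B_n,C_n,D_n$, where $x=(n-2)k$ for $D_n$, and it is $6k^2$, $12k^2$, $30k^2$, $xy$, $3xy$ for $E_6,E_7,E_8,F_4,G_2$.

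The system is $W$-invariant and integrable for every $\kappa$ \cite[\S3]{CM}, \cite[\S2.3]{Shen}. Thus the space $S$ of solutions at a base point is identified with $\C^{n+1}$ by taking $1$-jets. Put $V=S^*$. Evaluation is a multivalued map $\ev$ from $H^\circ$ to $V$, holomorphic in $\kappa$, and its projectivization $\Pev$ is locally biholomorphic. Let $\Gamma\subset\mathrm{PGL}(V)$ be the projective monodromy group of the orbifold $W\backslash H^\circ$. A \emph{ball} is a subset $\B=\{h>0\}$ of $\PP(V)$, where $h$ is a Hermitian form of signature $(1,n)$.

\begin{definition}
The parameter $\kappa$ is \emph{hyperbolic} if the image of $\Pev$ lies in a ball which is invariant under a subgroup of finite index of $\Gamma$.
\end{definition}

This holds whenever the projective structure of $H^\circ$ underlies a complex hyperbolic metric. Conversely, we shall see that for hyperbolic $\kappa$ the ball can be taken $\Gamma$-invariant, so that there is such a metric on $W\backslash H^\circ$.

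\subsection{Local exponents}\label{sub:exp}

Consider a holomorphic map from a punctured disc, with coordinate $z$, to $H^\circ$. We call it a \emph{simple puncture with exponents $\lambda_1,\lambda_2$} if along it $\ev$ is the first column of an invertible matrix $\mathbf F$ such that
\[
z\,d\mathbf F/dz=\mathbf F\,\Omega(z),\qquad(\Omega(0)-\lambda_1)(\Omega(0)-\lambda_2)=0,
\]
where $\Omega$ is holomorphic in $\kappa$ and on the full disc, and the first basis vector is not an eigenvector of $\Omega(0)$. In particular $\Omega(0)$ is not scalar. Let $\tilde\alpha$ be the highest root.

\begin{lemma}\label{lem:exp}
\textup{(1)} A disc transversal to the mirror of $\alpha$ at a general point is a simple puncture with exponents $0$ and $1-2k_\alpha$.

\textup{(2)} If $p$ is a fundamental coweight and $g\in H$ is general, then $z\mapsto p(z)g$ is a simple puncture. For the branch node of $D_4$ or $E_n$ its two exponents are equal. In the following cases they are as shown, with multiplicities $n$ and $1$:
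\[
\begin{array}{lll}
E_6,E_7,E_8:&\multicolumn{2}{l}{(3k,4k),\ (4k,6k),\ (6k,10k)\text{ for }p=\tilde\alpha^\vee;}\\
F_4:&(y,2x)\text{ for }p=\varpi_1^\vee=\tilde\alpha^\vee,&(2x,2y)\text{ for }p=\varpi_4^\vee;\\
G_2:&(x,2y)\text{ for }p=\varpi_2^\vee=\tilde\alpha^\vee,&(3y,2x)\text{ for }p=\varpi_1^\vee.
\end{array}
\]
\end{lemma}

\begin{proof}
(1) Take affine coordinates $z,w_2,\dots,w_n$ on $\mathfrak h$ in which the mirror is $z=0$. The system expresses the Hessian of $f$ in terms of $f$ and $df$. The polar part of this expression is $-z^{-1}(\xi f)\,dz^2$, where $\xi$ is a constant vector field with $\xi z=2k_\alpha$. Use the frame $(f,z\partial_zf,\partial_{w_j}f)$. Modulo $z$, the operator $z\,d/dz$ along the disc sends $f$ to $z\partial_zf$, multiplies $z\partial_zf$ by $1-\xi z$, and sends $\partial_{w_j}f$ to a multiple of $z\partial_zf$. This gives the assertion.

(2) Use the frame formed by $f$ and its invariant derivatives. Then $\Omega(0)$ sends $f$ to $\partial_pf$, and $-\Omega(0)$ is the residue whose quadratic equation and eigenvalues are given in \cite[\S3.2]{Shen}. See also the special exponents in \cite[\S3]{CM}.
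\end{proof}

\subsection{The classical root systems}\label{sub:classical}

Let $\mu_1,\dots,\mu_{n+3}$ be complex weights with sum $2$, attached to distinct points $t_1,\dots,t_{n+2}\in\C$ and $t_{n+3}=\infty$. The Lauricella integrals $\int\prod_{j\le n+2}(\zeta-t_j)^{-\mu_j}d\zeta$ satisfy
\begin{equation}\label{eq:epd}
(t_i-t_j)\partial_i\partial_jf=\mu_j\partial_if-\mu_i\partial_jf\qquad(i\ne j),
\end{equation}
as well as $\sum\partial_jf=0$ and $\sum t_j\partial_jf=(\mu_{n+3}-1)f$. Put $t_{n+1}=1$, $t_{n+2}=-1$ and eliminate the derivatives in these two variables. For $i\le n$ this gives
\begin{multline}\label{eq:diag}
\Big((t_i^2-1)\partial_i^2+\sum_{j\le n,\,j\ne i}\frac{\mu_j(t_i^2-1)\partial_i-\mu_i(t_j^2-1)\partial_j}{t_i-t_j}\\
+\big((\mu_{n+1}+\mu_{n+2}+2\mu_i)t_i+\mu_{n+1}-\mu_{n+2}\big)\partial_i+\mu_i(1-\mu_{n+3})\Big)f=0.
\end{multline}
If all $\mu_j\in(0,1)$, the integrals span a space of dimension $n+1$ and define a complex hyperbolic structure on $\mathfrak S_\mu\backslash\mathcal M_{0,n+3}$, where $\mathfrak S_\mu$ permutes points of equal weight \cite{DM,M86}. We call its monodromy group $\Gamma_\mu$ a Deligne--Mostow group.

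The equations are polynomial in $\mu$. Hence for all $\mu$ the equations \eqref{eq:epd}, \eqref{eq:diag} with $i,j\le n$ define a projective structure on $\mathcal M_{0,n+3}$, and a different choice of the three normalized points multiplies all solutions by a common factor.

\begin{proposition}\label{prop:weights}
For classical $R$, a Zariski open subset of $W\backslash H^\circ$ is a finite cover of a Zariski open subset of $\mathfrak S_\mu\backslash\mathcal M_{0,n+3}$, compatibly with the projective structures, where
\[
\mu=\begin{cases}
(k,\dots,k,\ 1-y,\ 1-x)&\text{for }A_n,\\
(k,\dots,k,\ \frac12-k+k',\ \frac12-k,\ 1-x)&\text{for }B_n,\\
(k,\dots,k,\ \frac12-k+k',\ \frac12-k+k',\ 1-x)&\text{for }C_n,\\
(k,\dots,k,\ \frac12-k,\ \frac12-k,\ 1-x)&\text{for }D_n.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $A_n$ put $z_i=e^{\varepsilon_i}$ and $\vartheta_i=z_i\partial/\partial z_i$. On homogeneous functions of degree zero the system is spanned by the operators
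\[
\vartheta_i\vartheta_j-\frac k2\,\frac{z_i+z_j}{z_i-z_j}(\vartheta_i-\vartheta_j)-\frac{k'}2(\vartheta_i+\vartheta_j)-\frac{k^2-k'^2}4\qquad(i\ne j).
\]
By \eqref{eq:epd} they annihilate $(z_1\cdots z_{n+1})^{(k+k')/2}\int\zeta^{y-1}\prod(\zeta-z_i)^{-k}d\zeta$, which has degree zero. This proves the claim for weights in $(0,1)$, and so for all weights.

For $B_n,C_n,D_n$ put $t_i=\cosh\varepsilon_i$. Let $l_1,l_2$ be the multiplicities of $\varepsilon_i,2\varepsilon_i$, taken to be zero for a non-root. Use the identity
\[
\coth\frac{\varepsilon_i+\varepsilon_j}2+\coth\frac{\varepsilon_i-\varepsilon_j}2=\frac{2\sinh\varepsilon_i}{t_i-t_j}.
\]
For $(u,v)=(\varepsilon_i,\varepsilon_j)$ equation \eqref{eq:system} becomes \eqref{eq:epd} with $\mu_i=\mu_j=k$. For $u=v=\varepsilon_i$ it becomes \eqref{eq:diag} with second line $((1+l_1+2l_2)t_i+l_1)\partial_i+kx$. Comparing coefficients gives $\mu$. For $C_n$ and $D_n$ the point $t$ is defined on $H$ only up to sign, which amounts to exchanging two points of equal weight.
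\end{proof}

\section{Hyperbolic structures}\label{sec:hyp}

In Section~\ref{sub:curves} we study the evaluation map along curves. In Section~\ref{sub:refl} we divide the real parameter space of an exceptional root system into chambers. In Section~\ref{sub:region} we show that the hyperbolic parameters form a union of chambers, and then that exactly one chamber occurs.

\subsection{The evaluation map along a curve}\label{sub:curves}

We write $\phi=h(\ev,\ev)$. We use two standard expansions at a simple puncture with real exponents.

If $\lambda_1<\lambda_2$, then $\Omega(0)-\lambda_1$ is a positive multiple of a projection. Variation of constants gives
\begin{equation}\label{eq:lead}
\mathbf F=z^{\lambda_1}\big(\mathbf F^0+O(|z|^\eta)\big),\qquad\eta>0,
\end{equation}
uniformly for bounded $\arg z$ and locally uniformly in $\kappa$. The kernel of $\mathbf F^0$ is the $\lambda_2$-eigenspace of $\Omega(0)$, so its first column $v_\kappa$ is nonzero.

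If $|\lambda_2-\lambda_1|<1$, there is no resonance. Then $\ev=z^{\lambda_1+N}\psi(z)$, where $N^2=(\lambda_2-\lambda_1)N$, both $N$ and $\psi$ are holomorphic in all variables, and $\psi(0)$ is not an eigenvector of $N$. A nondegenerate form $h$ invariant under the local monodromy makes $N$ self-adjoint, and therefore
\begin{equation}\label{eq:cusp}
\phi=|z|^{2\lambda_1}\big(h(\psi,\psi)+\ell(z)\,h(N\psi,\psi)\big),\qquad \ell(z)=\frac{|z|^{2(\lambda_2-\lambda_1)}-1}{\lambda_2-\lambda_1}.
\end{equation}
If $\lambda_1=\lambda_2$ we read $\ell=\log|z|^2$, and then invariance under a power of the monodromy suffices.

\begin{lemma}\label{lem:local}
Suppose that for $\kappa=\kappa_0$ a simple puncture is mapped into a ball $\{h>0\}$ which is invariant under a power of the local monodromy. Then $\lambda_1-\lambda_2$ is real. If $\kappa_0$ is real, the following hold as well.
\begin{enumerate}
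\item $\log\phi=2\min(\lambda_1,\lambda_2)\log|z|+O(\log\log|z|^{-1})$.
\item If $h$ belongs to a continuous family $h_\kappa$ of invariant forms, then $\phi>0$ on a fixed punctured disc for all real $\kappa$ near $\kappa_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schwarz lemma $\Pev$ is Lipschitz for the Poincar\'e metric of the punctured disc. Loops around the puncture become arbitrarily short, so the given power of the monodromy is not loxodromic. Its eigenvalues thus have equal moduli, which means that $\lambda_1-\lambda_2$ is real.

Suppose $\lambda_1<\lambda_2$. Along a ray, the distance from $\Pev(z)$ to a fixed point of the ball is $O(\log\log|z|^{-1})$. If $v_{\kappa_0}$ were isotropic, then by \eqref{eq:lead} this distance would exceed a positive multiple of $\log|z|^{-1}$. Hence $h(v_{\kappa_0},v_{\kappa_0})>0$, and (1) and (2) follow from \eqref{eq:lead}.

Suppose $\lambda_1=\lambda_2$ at $\kappa_0$. Then $N$ is nonzero and self-adjoint with $N^2=0$. Its image is an isotropic line $\C v$, so $N$ is a nonzero real multiple of $h(\cdot,v)v$. Since $N\psi(0)\ne0$, the number $h(N\psi(0),\psi(0))$ is nonzero, and it is negative because $\phi>0$. This gives (1). The function $\ell$ increases with $|z|$. So it lies below any given constant on a fixed small punctured disc, for all $\kappa$ close enough to $\kappa_0$. Now \eqref{eq:cusp} gives (2).
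\end{proof}

\begin{lemma}\label{lem:area}
Let $C$ be a punctured projective line with a nonconstant map to $H^\circ$, all of whose punctures are simple. If $\kappa$ is real and hyperbolic, then
\[
\sum_{\text{punctures}}\min(\lambda_1,\lambda_2)>0.
\]
\end{lemma}

\begin{proof}
The local monodromies generate the monodromy of $C$ and have determinants of modulus one. So $\phi$ is single valued on a finite cover of $C$, and there $-\log\phi$ is subharmonic and not harmonic. Suppose the sum is $\le0$. Choose at the $j$-th puncture a number $\nu_j\ge\min(\lambda_1,\lambda_2)$ so that $\sum\nu_j=0$. There is a harmonic function $u$ on $C$ with singularities $2\nu_j\log|z|$. By Lemma~\ref{lem:local}(1), $u-\log\phi\le o(\log|z|^{-1})$ at each puncture. This function therefore extends subharmonically to a compact curve and is constant, a contradiction.
\end{proof}

Both lemmas apply, with the same proofs, to the Lauricella system.

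\subsection{The reflection representation}\label{sub:refl}

Let $R$ be exceptional. The affine Artin group is a normal subgroup of finite index in the orbifold fundamental group of $W\backslash H^\circ$. Its generators act on $S$ by operators $T_i=1+N_i$, $0\le i\le n$, which satisfy braid relations of lengths $m_{ij}$. Write $\ee(\theta)=\exp(2\pi\sqrt{-1}\theta)$, and let $k_i$ be the multiplicity of node $i$. For adjacent nodes put
\[
s_{ij}=2\cos\pi(k_i-k_j)+2\cos(2\pi/m_{ij}),
\]
and put $s_{ij}=0$ otherwise. Then
\begin{equation}\label{eq:traces}
\begin{gathered}
\operatorname{rank}N_i\le1,\qquad\det T_i=\ee(\tfrac12-k_i),\qquad N_iN_j=0\ \text{ if }m_{ij}=2,\\
\tr N_iN_j=\ee(-\tfrac12(k_i+k_j))\,s_{ij}\ \text{ if }i\ne j.
\end{gathered}
\end{equation}
This is the reflection representation of \cite[\S3]{CM} and \cite[\S3.3]{Shen}; let us explain why \eqref{eq:traces} holds for every $\kappa$. At $\kappa=0$ the $T_i$ are the simple reflections acting on affine functions. Near $\kappa=0$ they are complex reflections with the stated determinants, by Lemma~\ref{lem:exp}(1). Commuting ones have different roots, so $N_iN_j=0$. For adjacent nodes, the braid relation makes the ratio of the eigenvalues of $T_iT_j$ on the plane of the two roots a root of unity. This ratio is therefore constant, which gives the trace. Analytic continuation in $\kappa$ does the rest.

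Let $\G$ be the symmetric matrix with $\G_{ii}=2\cos\pi k_i$ and $\G_{ij}=-\sqrt{s_{ij}}$. For $F_4$ and $G_2$, expansion gives $\det\G=-4\sin\pi x\sin\pi y$. For $E_n$ the eigenvalues of $\G$ are $2\cos\pi k-\gamma$, where $\gamma$ runs over the spectrum of the extended Dynkin diagram. This spectrum is symmetric about $0$, and its two largest members are $2$ and $2\cos\frac\pi{n-3}$.

The \emph{walls} are the zero sets of $\det\G$ and of the $s_{ij}$ with $i,j$ adjacent. The \emph{chambers} are the components of their complement in the real parameter space. Note that $\Kh$ is a chamber.

\begin{lemma}\label{lem:rep}
A tuple of operators on $\C^{n+1}$ satisfying \eqref{eq:traces} is irreducible if and only if $\kappa$ lies on no wall. In that case it is unique up to conjugacy, and it can be realized over the ring generated by the $\det T_i$ and the $\tr N_iN_j$.

If moreover $\kappa$ is real, the tuple preserves a nondegenerate Hermitian form. In a basis of roots $f_i\in\operatorname{im}N_i$ its matrix is $\G$ if all $s_{ij}\ge0$. Otherwise it is $\G$ with the rows and columns of the short nodes multiplied by $\sqrt{-1}$.
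\end{lemma}

\begin{proof}
Write $N_i=-\ee(-k_i/2)f_i\otimes\xi_i$, with $f_i=\xi_i=0$ if $N_i=0$. The matrix $(\xi_i(f_j))$ has the same diagonal as $\G$ and the same products of opposite entries, and it vanishes at non-adjacent pairs. As the diagram is a tree, its determinant is $\det\G$.

If this determinant is zero, the $f_i$ or the $\xi_i$ fail to span, and the tuple is reducible. If $\xi_i(f_j)=0$ for an edge, the roots on the side of $j$ span a proper invariant subspace. Off the walls, both families are bases, and a nonzero invariant subspace contains some $f_i$, then its neighbours, and so all roots.

On a tree we can rescale the $f_i$ so as to prescribe one of the two matrix entries belonging to each edge. This gives uniqueness and the claim about the ring. For real $\kappa$ we can also arrange that $\epsilon_i\xi_i(f_j)$ is the real symmetric matrix of the statement, with suitable signs $\epsilon_i$. Then $T_if=f-\epsilon_i\ee(-k_i/2)\langle f,f_i\rangle f_i$, which is unitary because $\epsilon_i\langle f_i,f_i\rangle=2\cos\pi k_i$.
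\end{proof}

On $\Kh$ the form has signature $(n,1)$, since $\det\G<0$ and the block of finite type is positive definite near the origin. On any chamber where the form is Lorentzian we obtain by duality a continuous family $h_\kappa$ of forms of signature $(1,n)$ on $V$. By Schur's lemma the full monodromy group multiplies $h_\kappa$ by $\pm1$, and the sign is $+$ because $n\ge2$.

\subsection{The hyperbolic region}\label{sub:region}

For general $g\in H$ let $C_g$ be the punctured projective line on which $z\mapsto\tilde\alpha^\vee(z)g$ takes values in $H^\circ$. It has $|\alpha(\tilde\alpha^\vee)|$ punctures on the mirror of $\alpha$. The punctures $0$ and $\infty$ have the same exponents, as $-\tilde\alpha^\vee\in W\tilde\alpha^\vee$. All these punctures are simple by Lemma~\ref{lem:exp}.

\begin{lemma}\label{lem:irred}
Let $R$ be exceptional and $\kappa$ hyperbolic. Then $\kappa$ is real, and every subgroup of finite index of $\Gamma$ is irreducible.
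\end{lemma}

\begin{proof}
Reality follows from Lemma~\ref{lem:local} at the mirrors. The determinants of the monodromy then have modulus one. Let $\Gamma_0$ be a normal subgroup of finite index which preserves the ball; its linear monodromy preserves $h$.

Suppose $\Gamma_0$ preserves a nontrivial orthogonal splitting $V=V'\oplus V''$, say with $V'$ negative definite. Then $-h(\ev',\ev')/h(\ev'',\ev'')$ is a bounded plurisubharmonic function on a finite cover of $H^\circ$. It is therefore constant, which is impossible since $\Pev$ is open.

So if $\Gamma_0$ is reducible, it preserves an isotropic line $\C v$. This is its only invariant line, because two isotropic lines span a nondegenerate plane. Hence $\Gamma$ preserves it, and $\pi_1(C_g)$ acts on it by a unitary character, the exponents being real. The Busemann function $\log|h(\ev,v)|^2-\log\phi$ is thus single valued on a finite cover of $C_g$. It is strictly subharmonic, and it is $O(\log\log|z|^{-1})$ at the punctures by the Schwarz lemma. This is impossible, as in Lemma~\ref{lem:area}.
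\end{proof}

\begin{lemma}\label{lem:chambers}
For exceptional $R$ the hyperbolic parameters form a union of chambers on which the invariant form is Lorentzian, the ball being $\{h_\kappa>0\}$. One of these chambers is $\Kh$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:rep} and~\ref{lem:irred} and Schur's lemma, a hyperbolic parameter lies in a Lorentzian chamber, and its ball is $\{h_\kappa>0\}$. Fix a Lorentzian chamber and a curve $C_g$. The set of $\kappa$ in the chamber with $\phi>0$ on $C_g$ is open by Lemma~\ref{lem:local}(2). It is also closed, since a nonconstant holomorphic map into a closed ball has its image in the open ball. The curves $C_g$ cover a dense set and $\Pev$ is open. So the whole chamber is hyperbolic as soon as, for each $g$, it contains one parameter with $\phi>0$ on $C_g$.

It remains to find such a parameter in $\Kh$. Take all $k_\alpha=\epsilon$ with $\epsilon>0$ small. Invariance of a form is a system of linear equations depending analytically on $\epsilon$. So we can choose an analytic family of invariant forms $h_\epsilon$ with $h_0\ne0$.

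At $\epsilon=0$ we have $\ev(u)=(1,u-u_0)$ for $u\in\mathfrak h$, where $u_0$ is the base point. A Hermitian form in $(1,u)$ which is invariant under the affine Weyl group is constant: the translations remove the quadratic part, and $W$ removes the linear part. We may therefore assume that $h_0$ is the squared modulus of the first coordinate. The line fixed by $T_1,\dots,T_n$ is then positive for small $\epsilon$, and its orthogonal complement is definite. Hence $h_\epsilon$ has signature $(1,n)$ for small $\epsilon>0$.

The first coordinate of $\ev$ is $1+O(\epsilon^2)$, because $a^\kappa=O(\epsilon^2)$. Consequently the derivative $\dot\phi$ at $\epsilon=0$ is again an invariant Hermitian form in $(1,u)$, and so it is constant. Now apply \eqref{eq:cusp} at the puncture $0$ or $\infty$, and put $\beta=h_\epsilon(N\psi,\psi)$. At $\epsilon=0$ we have $\phi=1$, so that $\beta=0$ and $h_0(\psi,\psi)=1$ identically. Differentiating gives
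\[
\dot\phi=(\dot\lambda_1+\dot\beta(z))\log|z|^2+O(1).
\]
Thus $\dot\beta(0)=-\dot\lambda_1$, which is negative by Lemma~\ref{lem:exp}. It follows that $\beta<0$, and so $\phi>0$, on a fixed punctured disc for all small $\epsilon>0$. Near the other punctures $\phi>0$ by \eqref{eq:lead}, and on the remaining compact part of $C_g$ it is positive by continuity.
\end{proof}

\begin{theorem}\label{thm:region}
Let $R$ be a reduced irreducible root system of rank at least two. A complex parameter $\kappa$ is hyperbolic if and only if it lies in the real region $\Kh$ defined by \eqref{eq:region}. In that case $\Pev$ takes its values in a $\Gamma$-invariant ball.
\end{theorem}

\begin{proof}
\emph{Classical types.} The region $\Kh$ is exactly the set where all weights in Proposition~\ref{prop:weights} lie in $(0,1)$. There a dense open set is mapped into the Deligne--Mostow ball, and hence so is all of $H^\circ$, as $\Pev$ is open.

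Conversely let $\kappa$ be hyperbolic. Consider the curve in $\mathcal M_{0,n+3}$ on which only $t_1$ moves. Along $z=t_1-t_2=0$ the proof of Lemma~\ref{lem:exp}(1) applies with $\xi=\mu_2\partial_1-\mu_1\partial_2$. By symmetry each finite puncture $t_1=t_j$ is simple, with exponents $0$ and $1-\mu_1-\mu_j$. At infinity the change of normalization contributes a factor $t_1^{-\mu_1}$, so the exponents are $\mu_1$ and $1-\mu_{n+3}$. This holds for every numbering of the points. By Lemma~\ref{lem:local} all $\mu_i+\mu_j$ are real, so $\mu$ is real. Lemma~\ref{lem:area} now gives $\min(\mu_1,1-\mu_{n+3})>0$ for every numbering. Thus all weights lie in $(0,1)$.

For the exceptional types we use Lemma~\ref{lem:chambers}. Let $\mathcal C$ be a hyperbolic chamber. The inequality of Lemma~\ref{lem:area} for $C_g$ holds on all of $\mathcal C$, and we must show that $\mathcal C=\Kh$.

\emph{Type $E_n$.} We have $\sum_{\alpha>0}\alpha(\tilde\alpha^\vee)=22,34,58$, so the inequality implies $0<k<\frac23$. For $\frac1{n-3}<k<\frac23$ the matrix $\G$ has at least two negative and two positive eigenvalues. Hence $\mathcal C=\Kh$.

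\emph{Type $G_2$.} Here $k=3y-x$ and $k'=x-y$, and the inequality is
\[
\min(x,2y)+\min(0,1-2k)+2\min(0,1-2k')>0.
\]
It implies $x,y>0$ and
\[
2y-x<\tfrac13,\qquad 2x-3y<1,\qquad x<\tfrac32,
\]
and hence $y<1$. Starting from any point of $\mathcal C$, increase $k$ and $k'$ at the same rate. This fixes $k-k'=2(2y-x)$ and increases $x$ and $y$, so we must leave $\mathcal C$ through the wall $x=1$. At the exit point $y\ge\frac13$. Therefore $x<1$ and $2y-x\ge-\frac13$ on $\mathcal C$, and $\mathcal C=\Kh$.

\emph{Type $F_4$.} Here $k=y-x$ and $k'=2x-y$. The walls are $x\in\Z$, $y\in\Z$ and $2y-3x\in\frac12+\Z$, and the inequality is
\[
\min(y,2x)+5\min(0,1-2k)+3\min(0,1-2k')>0.
\]
It implies $x,y>0$ and
\[
12x-7y<3,\qquad 9y-10x<5,\qquad 2x+3y<8,
\]
and hence $x,y<2$. Increasing $k$ and $k'$ as before, we see that $\mathcal C$ has an edge on $x=1$, or lies below an edge on $y=1$. An edge on $x=1$ would be contained in $\frac97\le y\le\frac53$, but no other wall meets this segment. An edge on $y=1$ is contained in $\frac25\le x\le\frac56$, so its ends are $x=\frac12$ and $x=\frac56$. The chamber below this edge is $\Kh$.
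\end{proof}

\begin{remark}
A Lorentzian invariant form does not suffice. For $G_2$ the point $(k,k')=(-\frac13,\frac25)$ lies in the set $K_+$ of \cite[\S3]{CM}, which is defined without a bound on $|k-k'|$. The form is Lorentzian there by Lemma~\ref{lem:rep}, but the parameter is not hyperbolic. The theorem also shows that the entries $(\frac16,\pm\frac1{15})$ for $A_9$ and $(\frac16,\frac13)$ for $C_5$ in \cite[Table~3]{Shen} are not hyperbolic, since $x$ or $y$ equals $\frac76$.
\end{remark}

\section{Ball quotient structures}\label{sec:ball}

From now on $\kappa\in\Kh$. We collect consequences of discreteness in Section~\ref{sub:tests}, classify the discrete groups in Section~\ref{sub:list}, and discuss the Schwarz conditions in Section~\ref{sub:schwarz}.

\subsection{Cusps and triangle groups}\label{sub:tests}

Let $X$ be the normal crossing compactification of $H^\circ$ described in \cite[\S6]{HL}. It is obtained from the toric variety of the Weyl chambers by blowing up the irreducible strata. These are the components of intersections of mirrors whose root subsystem is irreducible.

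Suppose $\Gamma$ is discrete. Choose a torsion free normal subgroup $\Gamma'$ of finite index. Let $M$ be the corresponding cover of $W\backslash H^\circ$, and let $P:M\to\Gamma'\backslash\B$ be the local biholomorphism induced by $\Pev$. Let $X'$ be the normalization of $W\backslash X$ in $M$. Remove from $X'$ the boundary divisors with nontrivial monodromy in $\Gamma'$, and call the result $M^+$. The next lemma is Griffiths' properness argument \cite[\S9]{Gri}.

\begin{lemma}\label{lem:lattice}
If $\Gamma$ is discrete, then $P$ extends to a proper surjection $M^+\to\Gamma'\backslash\B$, and $\Gamma$ is a lattice.
\end{lemma}

\begin{proof}
Locally $X'$ is the image of a polydisc under a finite map, with the boundary pulling back into the coordinate hyperplanes. At a point of $M^+$ the developing map is single valued and bounded on the punctured polydisc. It extends, with values in $\B$ by the maximum principle, and the extension of $P$ descends by normality.

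Near a removed divisor, the Schwarz lemma gives arbitrarily short loops with nontrivial monodromy. So the image leaves every compact subset of $\Gamma'\backslash\B$. The extension is thus proper. Its image is an analytic subset with interior points, and so is everything. The Schwarz lemma also bounds the induced volume form by the Poincar\'e volume form of the punctured polydiscs. Hence the volume is finite.
\end{proof}

A \emph{reflection of exponent $\theta$} is a unitary operator $\rho$ with $\operatorname{rank}(\rho-1)\le1$ and $\det\rho=\ee(\theta)$. We say that it belongs to $\Gamma$ if its projective class does. Put
\[
\Lambda=\tfrac14\Z\cup\tfrac16\Z,\qquad U=\{0,\tfrac12,\tfrac13,\tfrac14,\dots\},
\]
and let $\|\theta\|$ be the distance from $\theta$ to $\Z$.

\begin{lemma}\label{lem:cusp}
Suppose $\Gamma$ is discrete. If a reflection of exponent $\theta$ in $\Gamma$ commutes with a nontrivial unipotent element of $\Gamma$, then $\theta\in\Lambda$.
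\end{lemma}

\begin{proof}
As $\Gamma$ is a lattice, the fixed point of the unipotent element is a cusp. Its stabilizer meets the Heisenberg group in a lattice \cite{GR}, and so preserves a lattice in the quotient $\C^{n-1}$ by the centre. The reflection fixes the cusp and acts on $\C^{n-1}$ with eigenvalues $\ee(\theta),1,\dots,1$. Thus $2\cos2\pi\theta\in\Z$.
\end{proof}

We say that two reflections $\rho_1,\rho_2$ of exponents $\theta_1,\theta_2$ form a pair of \emph{type} $(\theta_1,\theta_2,\theta_3)$ if
\begin{equation}\label{eq:type}
\tr(\rho_1-1)(\rho_2-1)=-2\,\ee(\tfrac12(\theta_1+\theta_2))\big(\cos\pi\theta_3+\cos\pi(\theta_1-\theta_2)\big).
\end{equation}
For $\theta_1,\theta_2\notin\Z$ this says that their roots $r_1,r_2$ satisfy
\begin{equation}\label{eq:angle}
\frac{|\langle r_1,r_2\rangle|^2}{\langle r_1,r_1\rangle\langle r_2,r_2\rangle}=\frac{\cos\pi\theta_3+\cos\pi(\theta_1-\theta_2)}{2\sin\pi\theta_1\sin\pi\theta_2}.
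\end{equation}
By \eqref{eq:traces}, adjacent generators $T_i,T_j$ have type $(\frac12-k_i,\frac12-k_j,2/m_{ij})$. Put
\[
\delta=-4\prod_{\pm,\pm}\cos\tfrac\pi2(\theta_1\pm\theta_2\pm\theta_3).
\]

\begin{lemma}\label{lem:pairs}
Suppose that a pair of real type $(\theta_1,\theta_2,\theta_3)$, in a definite or Lorentzian space, generates a discrete projective group.
\begin{enumerate}
\item If $\delta>0$, then two of the $\theta_i$ lie in $\frac12+\Z$, or all are rational with denominator at most $5$.
\item If $\sum|\theta_i|<1$, then all $|\theta_i|\in U$, or up to order the $|\theta_i|$ form one of the following triples, with $s,t\in\N\cup\{\infty\}$:
\[
(\tfrac2s,\tfrac1t,\tfrac1t),\ (\tfrac12,\tfrac1t,\tfrac2t),\ (\tfrac13,\tfrac1t,\tfrac3t),\ (\tfrac4t,\tfrac1t,\tfrac1t),\ (\tfrac2t,\tfrac2t,\tfrac2t),\ (\tfrac13,\tfrac17,\tfrac27).
\]
\item If $\theta_3=\frac12$ and $\delta\ne0$, then $\{\|\theta_1\|,\|\theta_2\|\}$ contains $\frac12$, or is contained in $U$, or equals $\{\frac13,\frac25\}$, or equals $\{\frac1t,\frac2t\}$ with $t\ge5$ odd.
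\item If the type is $(\theta,\theta,\frac23)$, then $\|\theta\|\in U\cup\{\frac25\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho_j=1+\sqrt{-1}\,\ee(\theta_j/2)c_j\langle\cdot,r_j\rangle r_j$, where $c_j$ is real and $c_j\langle r_j,r_j\rangle=2\sin\pi\theta_j$. Then \eqref{eq:type} gives
\[
4\delta=c_1^2c_2^2\,|\langle r_1,r_2\rangle|^2\det(\langle r_i,r_j\rangle).
\]
So if $\delta\ne0$, the roots span a nondegenerate plane, which is definite exactly when $\delta>0$. The group acts trivially on its orthogonal complement, and irreducibly and discretely on the plane. After scaling to determinant one, the traces of $\rho_1,\rho_2,\rho_1\rho_2$ on the plane are $2\cos\pi\theta_1$, $2\cos\pi\theta_2$, $-2\cos\pi\theta_3$. Hence the projective group is that of a Schwarz triangle with angles $\pi|\theta_i|$.

In (1) the group is finite and not cyclic, so it is dihedral or all its elements have order at most $5$. Statement (2) is Knapp's theorem \cite{Kna}; see also \cite[\S3]{M88}. In (3) and (4) we may replace $\theta_1,\theta_2$ by $\|\theta_1\|,\|\theta_2\|$. Then (4) follows from (1) and (2). Finally (3) follows from (2) and Schwarz's list \cite{Sch}, whose non-dihedral right-angled entries are $\{\frac13,\frac13\}$, $\{\frac13,\frac14\}$, $\{\frac13,\frac15\}$, $\{\frac13,\frac25\}$ and $\{\frac15,\frac25\}$.
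\end{proof}

Let $Y_i$ be the monodromy of the loop $\varpi_i^\vee$, based far out in the positive chamber. It is the local monodromy of the puncture in Lemma~\ref{lem:exp}(2). When the two exponents agree, it is a scalar times a nontrivial unipotent. By the Bernstein--van der Lek relations \cite{vdL}, $Y_i$ commutes with $T_j$ for $j\ne0,i$, and one of $Y_i^{\pm1}$ satisfies the braid relation of length four with $T_i$.

For $F_4$ we put
\[
u=\tfrac12-k,\qquad w_m=\tfrac12-k'-(m-1)k,
\]
and for $G_2$ we put
\[
a=\tfrac12-k,\quad b=\tfrac12-k',\quad c=2x-3y,\quad d=2y-x,\quad e=3y-\tfrac12.
\]

\begin{lemma}\label{lem:types}
Suppose $\Gamma$ is discrete.

\textup{(1)} For $F_4$, Lemma~\ref{lem:pairs} applies to the types $(u,u,\frac23)$ and $(3x-\frac12,-w_4,2k)$. It also applies to $(u,-w_m,\frac12)$ if $1\le m\le3$ and $w_{m+1}\notin\Z$. If one of $w_1,\dots,w_4$ is zero, then $u\in\Lambda$.

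\textup{(2)} For $G_2$, Lemma~\ref{lem:pairs} applies to the types $(b,b,\frac23)$, $(e,b,d)$, $(b,d,\frac12)$ and $(a,c,\frac12)$. Moreover $a=0$ implies $d\in\Lambda$, $c=0$ implies $b\in\Lambda$, and $d=0$ implies $a\in\Lambda$.
\end{lemma}

\begin{proof}
The first type in each list comes from two adjacent long nodes.

Let $I$ be a subdiagram of type $B_m$, $F_4$ or $G_2$, where $B_m$ consists of the nodes $4-m,\dots,3$ of the extended diagram of $F_4$. Let $S_I$ be the span of the $f_i$ with $i\in I$. In these three cases put $w_I=w_m$, $\frac12-3x$, $\frac12-3y$. The corresponding minors of $\G$ are
\[
g_m=2\sin\pi w_m,\qquad g_F=\frac{\cos3\pi x}{\cos\pi x},\qquad g_G=\frac{\cos3\pi y}{\cos\pi y}.
\]
The Garside element $\Delta_I$ is central in the Artin group of $I$, so near $\kappa=0$ it acts on $S_I$ as a scalar. This scalar is $-1$ at $\kappa=0$, and taking determinants shows that it is $\ee(w_I)$. By analytic continuation
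\begin{equation}\label{eq:garside}
\Delta_I=1+(\ee(w_I)-1)\operatorname{pr}_I
\end{equation}
whenever the orthogonal projection $\operatorname{pr}_I$ onto $S_I$ exists. If $J\supset I$ has one more node, then $\ee(-w_I)\Delta_I$ acts on $S_J$ as a reflection of exponent $-w_I$, with root orthogonal to $S_I$.

Consider the pairs given by $(T_{3-m},\Delta_{B_m})$ on $S_{B_{m+1}}$, by $(\Delta_{F_4},\Delta_{B_4})$ on $S$, and by $(\Delta_{G_2},T_0)$ on $S$. By Cramer's rule the left side of \eqref{eq:angle} is respectively
\[
\frac{g_{m+1}}{2g_m\cos\pi k},\qquad\frac{2\cos\pi(k-k')}{g_Fg_4},\qquad\frac{\det\G}{2g_G\cos\pi k'}.
\]
These equal the right side for the types $(u,-w_m,\frac12)$, $(3x-\frac12,-w_4,2k)$ and $(e,b,d)$. So \eqref{eq:type} holds for general $\kappa$, and by continuity on all of $\Kh$. If $w_{m+1}\notin\Z$, then $S_{B_{m+1}}$ is nondegenerate. The operators $T_{3-m}$ and $\Delta_{B_m}$ are trivial on its complement, so they generate a discrete group on it.

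As $w_m\to0$, the quotient $(\ee(w_m)-1)/g_m$ has a nonzero limit. So has the adjugate of the Gram matrix of $B_m$, and its limit has rank one. By \eqref{eq:garside}, $\Delta_{B_m}$ is a nontrivial unipotent when $w_m=0$. It commutes with $T_0$ if $m=1$ and with $T_2$ otherwise, and Lemma~\ref{lem:cusp} gives $u\in\Lambda$.

For $G_2$, Lemma~\ref{lem:exp} shows that $Y_1$ and $Y_2$ are scalar multiples of reflections of exponents $\pm c$ and $\pm d$. The signs play no role in Lemma~\ref{lem:pairs}. For general $\kappa$ the operators $Y_i$ and $T_i$ do not commute, since they do not at $\kappa=0$. The braid relation of length four then forces trace zero for the product on the plane of their roots, that is, $\theta_3=\frac12$. Again this extends by continuity. The last three implications are Lemma~\ref{lem:cusp} for the commuting pairs $(T_1,Y_2)$ and $(T_2,Y_1)$.
\end{proof}

\subsection{The discrete monodromy groups}\label{sub:list}

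Recall the half integrality condition: whenever $\mu_i+\mu_j<1$, the number $1-\mu_i-\mu_j$ lies in $1/\N$, or in $2/\N$ if $\mu_i=\mu_j$. It implies that $\Gamma_\mu$ is a lattice \cite{DM,M86}. The remaining weights with discrete $\Gamma_\mu$ and $n\ge2$ form an explicit finite list in dimensions two and three \cite{M88,Sau}.

\begin{theorem}\label{thm:discrete}
Let $\kappa\in\Kh$. For classical $R$, the group $\Gamma$ is discrete if and only if $\Gamma_\mu$ is, with $\mu$ as in Proposition~\ref{prop:weights}. For exceptional $R$ it is discrete exactly in the following cases.
\begin{itemize}
\item[$E_6$:] $k=\frac16$ or $k=\frac14$.
\item[$E_7$:] $k=\frac16$.
\item[$E_8$:] $k=\frac16$.
\item[$F_4$:] $kk'=0$ and $k+k'\in\{\frac16,\frac14,\frac13\}$, or $(k,k')$ is one of
\[
(\tfrac16,\tfrac16),\ (\tfrac16,\tfrac14),\ (\tfrac16,\tfrac13),\ (\tfrac16,\tfrac12),\ (\tfrac14,\tfrac14),\ (\tfrac13,\tfrac16).
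\]
\item[$G_2$:] one of the following holds:
\begin{enumerate}
\item[(i)] $kk'=0$ and $k+k'\in\{\frac16,\frac14,\frac13,\frac25,\frac12\}$;
\item[(ii)] $(k,k')=(\frac16+\frac2m,\frac16)$, where $m$ is one of $-30$, $4$, $5$, $6$, $7$, $8$, $9$, $10$, $12$, $15$, $18$, $24$, $42$, $\infty$;
\item[(iii)] $(k,k')=(\frac12-\frac3p,\frac12-\frac1p)$ with $p\in\{5,7,8,9,10,12,18\}$;
\item[(iv)] $(k,k')=(\frac12+\frac1p,\frac12-\frac1p)$ with $p\in\{4,5,6,8,12\}$;
\item[(v)] $(k,k')$ is one of $(\frac14,\frac14)$, $(\frac13,\frac13)$, $(\frac16,\frac12)$, $(\frac5{12},\frac14)$.
\end{enumerate}
\end{itemize}
Whenever $\Gamma$ is discrete it is a lattice. It is arithmetic for $E_n$, for $F_4$ and in case \textup{(v)}. In all other cases it has finite index in a Deligne--Mostow group.
\end{theorem}

\begin{proof}
The lattice property is Lemma~\ref{lem:lattice}, and the classical case follows from Proposition~\ref{prop:weights}. Note also that if $kk'=0$, the system of type $F_4$ or $G_2$ coincides on $\mathfrak h$ with the system of type $D_4$ or $A_2$ with multiplicity $k+k'$ and $b^\kappa=0$. The two monodromy groups are then commensurable.

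In Steps 1--3 we assume that $\Gamma$ is discrete, and (1)--(4) refer to Lemma~\ref{lem:pairs}.

\smallskip
\emph{Step 1: necessity for $E_n$ and $D_4$.} For the branch node $i$, the class of $Y_i$ is a nontrivial unipotent which commutes with some $T_j$. By Lemma~\ref{lem:cusp}, $k\in\{\frac16,\frac14,\frac13\}$. Intersecting with $\Kh$ gives the list for $E_n$, and also the list for $F_4$ with $kk'=0$.

\smallskip
\emph{Step 2: necessity for $F_4$ with $kk'\ne0$.} On $\Kh$ we have $-\frac16<k<\frac12$, $0<w_0<1$, and $|w_m|<1$ for $1\le m\le4$. If some $w_m$ vanishes, then $k\in\{\frac16,\frac14,\frac13\}$ and $k'=\frac12-(m-1)k$. This gives the five displayed points other than $(\frac16,\frac14)$.

Suppose no $w_m$ vanishes. The type $(u,-w_m,\frac12)$ has $\delta=\sin\pi w_{m-1}\sin\pi w_{m+1}$, so (3) applies for $m=1,2,3$. By (4), either $u=1/p$ with $p\ge6$, or $k\in\{\pm\frac1{10},\frac16,\frac14,\frac3{10}\}$.

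If $u\le\frac16$, then each $\|w_m\|$ is $\frac12$ or at most $\frac13$. We have $w_1=\frac12-k'$ and $w_3=(1-y)-\frac12$, where
\[
k'>-\tfrac16,\qquad 1-y>0,\qquad k'+(1-y)=2u\le\tfrac13.
\]
So $k'$ and $1-y$ are both at least $\frac16$. Then $(k,k')=(\frac13,\frac16)$ and $w_2=0$, contrary to assumption.

If $k=\pm\frac1{10}$, then $\|w_1\|,\|w_2\|\in\{\frac15,\frac13,\frac12\}$. This is incompatible with $w_1-w_2=k$.

For the other three values of $k$ put $w=|w_2|<\frac12$. The numbers $\|w\|$ and $\|w\pm k\|$ are nonzero and lie in $U\cup\{\frac25\}$, and even in $U$ if $k=\frac14$. We get the following table.
\[
\begin{array}{c|l|l}
k&w\text{ allowed by }\|w+k\|&\text{also by }\|w\|,\ \|w-k\|\\ \hline
\frac16&\frac1{30},\frac1{12},\frac16,\frac7{30},\frac13,\frac{13}{30}&\frac1{12},\frac13\\[2pt]
\frac14&\frac1{12},\frac14,\frac5{12}&\frac1{12}\\[2pt]
\frac3{10}&\frac1{30},\frac1{10},\frac15,\frac3{10},\frac{11}{30},\frac9{20}&\frac1{10},\frac15
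\end{array}
\]
Now $k'=\frac12-k\pm w$. Since $k'\ne0$ and $y<1$, we are left with $(\frac16,\frac14)$ and with
\[
(\tfrac16,\tfrac5{12}),\quad(\tfrac14,\tfrac16),\quad(\tfrac14,\tfrac13),\quad(\tfrac3{10},\tfrac1{10}),\quad(\tfrac3{10},\tfrac3{10}).
\]
At these five points the type $(3x-\frac12,-w_4,2k)$ is
\[
(\tfrac54,\tfrac5{12},\tfrac13),\quad(\tfrac34,\tfrac5{12},\tfrac12),\quad(\tfrac54,\tfrac7{12},\tfrac12),\quad(\tfrac7{10},\tfrac12,\tfrac35),\quad(\tfrac{13}{10},\tfrac7{10},\tfrac35).
\]
It has $\delta=-8\sin2\pi y\,\sin\pi x\,\cos^2\pi x\,\cos\pi(k-k')$, which is positive because $y>\frac12$ and $x\ne\frac12$. All five contradict (1).

\smallskip
\emph{Step 3: necessity for $G_2$.} We use $b$ and $d$ as coordinates. Then
\[
a=b-2d,\qquad c=\tfrac12-b-d,\qquad e=1-3b+3d,
\]
and $\Kh$ is given by $|d|<\frac13$ and $\max(2b-1,b-\frac12)<d<2b$.

If $acd=0$ we apply Lemma~\ref{lem:types}(2). For $a=0$ it gives $(k,k')=(\frac12,\frac16)$ or $(\frac12,0)$. For $c=0$ it gives $(\frac12,\frac16)$ or $(\frac34,\frac14)$. For $d=0$ it gives $k=k'\in\{\frac16,\frac14,\frac13\}$. All these are listed. Assume from now on that $acd\ne0$. The types $(b,d,\frac12)$ and $(a,c,\frac12)$ have $\delta=-\sin\pi c\sin\pi y$ and $\delta=-\sin3\pi d\sin\pi x$, so (3) applies to both.

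\emph{Let $d<0$.} Then $|b|+|d|<\frac12$. By (3) and (4) we have $|b|\in U$, and either $|d|\in U$ or $|d|=2|b|$ has odd denominator.

If $a=\frac12$, then $k=0$ and $b=\frac12-2|d|$. So $|d|=1/m$ with $m\in\{4,5,6,8,12\}$, which is case (i).

If $c=\frac12$, then $b=-d=1/p$ with $p\ge5$. By (2), applied to $(e,b,d)$, the number $|1-6/p|$ is zero or in $2/\N$. Thus $p=6$ or $p-6$ divides $12$, which is case (i) or (iii).

Otherwise, note that $a+c=\frac12+3|d|<\frac32$ and $|a-c|=|\frac12-x|<\frac12$. Hence $a,c\in(0,1)$ and $\|a\|+\|c\|>\frac12$. So $\{\|a\|,\|c\|\}$ is one of the five pairs at the end of the proof of Lemma~\ref{lem:pairs}. Then $a+c-\frac12$ has even denominator, so $|d|\in U$, and the numerator of $a+c-\frac12$ is $1$ or $3$. This leaves for $\{a,c\}$ the pairs
\[
\{\tfrac13,\tfrac13\},\ \{\tfrac13,\tfrac23\},\ \{\tfrac13,\tfrac14\},\ \{\tfrac13,\tfrac15\},\ \{\tfrac15,\tfrac25\},\ \{\tfrac15,\tfrac35\}.
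\]
The number $b=(1+a-2c)/3$ lies in $\pm U$ only for $(a,c)=(\frac13,\frac23)$, $(\frac25,\frac15)$, $(\frac23,\frac13)$ and $(\frac15,\frac35)$. The first two are the listed points $(k,k')=(\frac16,\frac12)$ and $(\frac1{10},\frac16)$. The third has $y=0$. The fourth has $(e,b,d)=(\frac7{10},0,-\frac1{10})$, contradicting (2).

\emph{Let $d>0$.} Then $0<b<\frac23$, and (4) gives $b\in U\cup\{\frac25,\frac35\}$.

If $b=\frac25$ or $\frac35$, then $d=\frac15$ by (3). This means $a=0$ or $x=0$, both excluded.

If $b=\frac12$, then $k'=0$. The group is commensurable with the one obtained by exchanging $k$ and $k'$, so we are in case (i).

If $b=\frac13$, then (3) gives $d=1/m$ with $m\ge4$. As $a=2c$, it also gives $|c|=|\frac16-\frac1m|\in U$. So $m-6$ divides $36$, which is case (ii).

Finally let $b=1/p$ with $p\ge4$. Since $d<2b$, (3) gives $d\in U$. If $d=b$, then $a=-b$, and (3) gives $c=\frac12-\frac2p\in U$. This is case (iv). Suppose $d\ne b$, that is, $y\ne\frac12$. The type $(e,b,d)$ has
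\[
\delta=-8\sin\pi a\,\sin\pi x\,\sin\pi y\,\cos^2\pi y.
\]
If $a<0$, then (1) forces $\{b,d\}=\{\frac14,\frac15\}$; but then $e$ has denominator $20$, which (1) forbids. If $a>0$, then $e+b+d=1-2a<1$ and $e>\frac14\ge b>d$. Now (2) forces $e\in\{\frac12,\frac13\}$, that is, $b-d\in\{\frac16,\frac29\}$. So $(b,d)$ is $(\frac14,\frac1{12})$, $(\frac15,\frac1{30})$ or $(\frac14,\frac1{36})$. The first is the listed point $(k,k')=(\frac5{12},\frac14)$. The other two have $(a,c)=(\frac2{15},\frac4{15})$ and $(\frac7{36},\frac29)$, contradicting (3).

\smallskip
\emph{Step 4: sufficiency for $E_n$, $F_4$ and case \textup{(v)}.} By Lemma~\ref{lem:rep} the Artin group is represented over $\Z[\ee(k)]$ for $E_n$, and over $\Z[\ee(x),\ee(y)]$ for $F_4$ and $G_2$. With two exceptions this is the ring of Gaussian or Eisenstein integers, and $\Gamma$ is discrete.

The exceptions are $(\frac16,\frac14)$ for $F_4$ and $(\frac5{12},\frac14)$ for $G_2$, where the ring is $\Z[\ee(\frac1{12})]$. Up to complex conjugation it has one other embedding, which multiplies $(x,y)$ by $7$ modulo $\Z^2$. The conjugate tuples satisfy \eqref{eq:traces} with $(k,k')=(\frac16,-\frac14)$ and $(\frac{11}{12},-\frac14)$ respectively. In the first case $s_{23}$, the nested minors $g_1,\dots,g_4$ and $\det\G=4\sin^2\frac\pi{12}$ are all positive. In the second case $s_{12}<0$, and the form of Lemma~\ref{lem:rep} has the positive nested minors $\sqrt2$, $1$ and $-\det\G=4\sin\frac\pi{12}\sin\frac\pi3$. So both conjugate forms are definite, and the integral unitary groups are discrete.

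In all these cases $\Gamma$ is a lattice which is virtually contained in an arithmetic lattice. Hence it is arithmetic.

\smallskip
\emph{Step 5: sufficiency in cases \textup{(i)--(iv)}.} In case (i) put $l=k+k'$. The weights of the system of type $A_2$ are $(l,l,l,1-\frac32l,1-\frac32l)$, and they satisfy the half integrality condition. The additional element $-1$ of the Weyl group exchanges the last two points, so $\Gamma\subset\Gamma_\mu$.

In the other cases we embed $\Gamma$ in $\Gamma_\mu$ for suitable $\mu=(k',k',k',\mu_4,\mu_5)$, in the spirit of \cite{Sau}. Let $\sigma_i$ be the half twist of the points $i,i+1$ when their weights agree, and let $\tau$ be the full twist of the points $3,4$. These act as reflections, and twists about disjoint arcs have orthogonal roots \cite{DM,M86}. By the braid relations, $(\sigma_i,\sigma_{i+1})$ has type $(b,b,\frac23)$ and $(\tau,\sigma_2)$ has type $(1-k'-\mu_4,b,\frac12)$. Choose $\mu$ and a reflection $\rho$ as follows.
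\[
\begin{array}{c|c|c|c}
\text{case}&(\mu_4,\mu_5)&\rho&\text{type of }(\rho,\sigma_2)\\ \hline
\text{(ii)}&(\frac56-c,\ \frac56-d)&\tau^2&(2c,b,b)\\[2pt]
\text{(iii)}&(k',\ 4b)&\sigma_3^3&(3b,b,\frac13)\\[2pt]
\text{(iv)}&(\frac12,\ 3b)&\ee(-b)\sigma_1\tau&(-b,b,\frac13)
\end{array}
\]
The last column follows from \eqref{eq:type}, because $\rho-1$ is respectively
\[
(1+\ee(c))(\tau-1),\quad(1+\ee(b)+\ee(2b))(\sigma_3-1),\quad\ee(-b)(\sigma_1+\tau-1)-1.
\]
In each case this type equals $(a,b,\frac13)$, and the roots of $\rho$ and $\sigma_1$ are orthogonal. Thus $(\sigma_1,\rho,\sigma_2)$ satisfies \eqref{eq:traces}, and by Lemma~\ref{lem:rep} it is conjugate to $(T_0,T_1,T_2)$.

All the weights lie in $(0,1)$. For two weights equal to $k'$ we have $1-\mu_i-\mu_j=2b\in2/\N$. The other positive values of $1-\mu_i-\mu_j$ are among $c,d$ in case (ii), equal to $\frac12-\frac3p$ in case (iii), and among $\frac1p$, $\frac12-\frac2p$, $\frac12-\frac3p$ in case (iv). For the listed parameters they lie in $1/\N$. So $\Gamma_\mu$ is a lattice. Its subgroup $\Gamma$ is then discrete, and has finite index by Lemma~\ref{lem:lattice}.
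\end{proof}

\subsection{The Schwarz conditions}\label{sub:schwarz}

For an irreducible stratum $L$ of codimension $r$ with root subsystem $R_L$, put $\kappa_L=\frac1r\sum_{\alpha\in R_L}k_\alpha$. If $L$ is a point, let $\nu_L=2$ if $-1$ belongs to $W$ and fixes $L$, and let $\nu_L=1$ otherwise. The use of Stein factorization in the next proof is taken from \cite{CHL}.

\begin{theorem}\label{thm:embed}
Let $\kappa\in\Kh$ and suppose $\Gamma$ is discrete. The map $W\backslash H^\circ\to\Gamma\backslash\B$ is an open embedding if and only if each positive number among the following lies in $1/\N$:
\begin{enumerate}
\item $\frac12-k_\alpha$, for every root $\alpha$;
\item $\lambda_2-\lambda_1$, for every toric divisor whose exponents $\lambda_1,\lambda_2$ have multiplicities $n,1$;
\item $(\kappa_L-1)/\nu_L$, for every irreducible stratum $L$ of dimension zero.
\end{enumerate}
The complement of the image is then a finite union of totally geodesic hypersurfaces.
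\end{theorem}

\begin{proof}
We first find the exponents along the divisor of $X$ over an irreducible stratum $L$ of codimension $r$. At a general point, with local equation $z$, use the frame $(f,z\partial_uf,\partial_vf)$, where $u$ is normal and $v$ is tangent to $L$. The system is logarithmic in this frame. Indeed, the first order part of the equation for $\partial_v\partial_{v'}$ is regular and invariant under the reflections of $R_L$, so it is tangent to $L$; for the other equations the claim is immediate. Since $\sum_{\alpha\in R_L,\alpha>0}k_\alpha\alpha(u)\alpha^\vee=\kappa_Lu$, the computation of Lemma~\ref{lem:exp}(1) gives simple punctures with exponents $0$ and $1-\kappa_L$, of multiplicities $n+1-r$ and $r$.

Now take any boundary divisor of $X$, with local coordinates $(z,w)$ and logarithmic frame $(f,z\partial_zf,\partial_{w_j}f)$. If its exponents are equal, the monodromy has infinite order and the divisor does not contribute to $M^+$. Let $\lambda_1<\lambda_2$. The limit $\mathbf F^0(w)$ in \eqref{eq:lead} satisfies regular linear differential equations in $w$, so its image is a fixed subspace of $V$. The codimension of this subspace is the multiplicity of $\lambda_2$. Hence the divisor maps into a totally geodesic subvariety, and it is contracted unless that multiplicity is one.

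Multiplicity one occurs exactly for the positive numbers in the statement. Such a number is $\theta=(\lambda_2-\lambda_1)/\nu$, where $\nu$ is the order of the subgroup of $W$ fixing the divisor pointwise. The kernel of $\mathbf F^0$ is then spanned by the vector $z\partial_zf-\lambda_1f$. So the first column of $\mathbf F^0$ and its $w$-derivatives are independent, and the divisor maps locally isomorphically to a hyperplane section of $\B$. The meridian in $W\backslash X$ acts as a reflection of exponent $\theta$ in this hyperplane. By discreteness $\theta$ is rational, say $\theta=m/q$ in lowest terms. Then $X'\to W\backslash X$ has ramification index $q$ along the divisor, and $P$ has ramification index $m$.

The map of the theorem is injective if and only if $P$ has degree one, because $P$ is a local biholomorphism on $M$ and is equivariant for $\Gamma/\Gamma'$. Degree one forces $m=1$ throughout. Conversely, suppose that always $m=1$. The finite part of the Stein factorization of $M^+\to\Gamma'\backslash\B$ is then unramified in codimension one, and so unramified by purity of the branch locus. It has degree one, since $\pi_1(M)$ surjects onto $\Gamma'$.

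In that case the complement of $P(M)$ is the image of $M^+\setminus M$. It has pure codimension one because $M$ is affine. So it is the union of the images of the non-contracted divisors, and these are totally geodesic.
\end{proof}

If $b^\kappa=0$, the theorem and its proof remain valid with $W$ replaced by $\pm W$ and $\Gamma$ enlarged accordingly.

\begin{example}
For $G_2$ the numbers in Theorem~\ref{thm:embed} are $a,b,c,d,e$ and $3k'-1$, the last coming from the points of type $A_2$. The condition holds for
\[
(k,k')=(\tfrac12,\tfrac16),\ (\tfrac34,\tfrac14),\ (\tfrac7{10},\tfrac3{10}),\ (\tfrac23,\tfrac13),\ (\tfrac58,\tfrac38),\ (\tfrac7{12},\tfrac5{12}).
\]
At these six parameters $W\backslash H^\circ$ is the complement of a totally geodesic divisor in a ball quotient. All of them have $k\ge\frac12$. For $F_4$ with $(k,k')=(\frac16,\frac14)$, on the other hand, the identity element contributes the number $\frac34$. There $\Gamma$ is an arithmetic lattice in $\mathrm{PU}(4,1)$, but the map to the ball quotient is not injective.
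\end{example}

\end{document}
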